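# Vanishing viscosity limit of 2D stationary Navier–Stokes flows with small drag past a rigid body

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary plane flows past a motionless body of arbitrary smooth shape, with the no-slip condition and unit velocity at infinity, as the viscosity $\nu$ tends to zero. If the drag is $O(\nu)$, which is the order predicted for bluff bodies, we prove that the limit is the state of rest at the stagnation pressure. The fluid then stagnates in a disc whose radius is a power of the Reynolds number. No symmetry, a priori bound or asymptotic expansion is assumed. For flows with bounded velocity and locally bounded total vorticity, the limit is zero as soon as the drag is $o(\sqrt\nu)$. As applications, we obtain a lower bound of Blasius order for the drag of such flows in a channel, and a viscosity-independent bound for the kinetic energy in terms of the wall stress. These results answer part of Yudovich's Problem 11b. They do not determine the drag itself.

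## 1. Introduction

Let $K\subset\mathbb R^2$ be the closure of a bounded, smooth, simply connected domain. We choose the origin and the unit of length so that $K$ contains the unit disc. In $\Omega=\mathbb R^2\setminus K$ we study the system
$$
u\cdot\nabla u+\nabla p-\nu\Delta u=0,\qquad \nabla\cdot u=0,\qquad 0<\nu\le1, \tag{1.1}
$$
with the boundary conditions
$$
u|_{\partial K}=0,\qquad u(z)\to e_1\quad\text{as } r=|z|\to\infty. \tag{1.2}
$$
A solution always means a solution that is smooth up to the boundary and has a finite Dirichlet integral. We put
$$
D=\int_\Omega|\nabla u|^2,\qquad F=\nu D.
$$
By the energy equation, the dissipation $F$ equals the drag on the body [9, Chapter XII]. Only the definition $F=\nu D$ is used below.

We extend $u$ by zero to $K$ and write
$$
u=\nabla^\perp\psi=(-\psi_y,\psi_x),\qquad \psi|_K=0,\qquad \omega=\Delta\psi .
$$
By a theorem of Gilbarg and Weinberger [10], the pressure has a finite uniform limit at infinity, which we denote by $p_\infty$.

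**Problem 11b** of Yudovich [24] asks for the limit of stationary solutions as $\nu\to0$. It singles out the flow past a rigid body, which is (1.1)–(1.2).

**Candidates for the limiting flow**

Three answers have been proposed on formal grounds. Each comes with its own order of the drag.

- *Kirchhoff's flow* [12, 20] has an infinite wake of fluid at rest, and $F\approx1$.
- *Batchelor's flow* [3] is irrotational outside closed eddies of constant vorticity. The dissipation takes place in boundary layers and shear layers, so that $F\approx\sqrt\nu$.
- *Chernyshenko's theory* [4] for bluff bodies, which followed Fornberg's computations [8], has an eddy of length and width of order $1/\nu$, and $F\approx\nu$. The velocity near the body tends to zero, although it equals $e_1$ at infinity.

We prove that a drag of the third order forces the third limit, whatever the structure of the flow.

**Main result**

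Some of our statements use the following bounds on a sequence of solutions:
$$
\sup_\nu\|u^\nu\|_{L^\infty(\Omega)}<\infty, \tag{1.3}
$$
$$
\sup_\nu\int_{\Omega\cap B_R}|\omega^\nu|<\infty\quad\text{for every }R. \tag{1.4}
$$
They allow Prandtl layers, separation and vortex sheets.

**Theorem 1.1.** *Let $(u^\nu,p^\nu)$ solve (1.1)–(1.2) along a sequence $\nu\to0$, with drag $F_\nu\le1$.*

*(i) For all $a>4$ and $\eta>0$ there is $C=C(K,a,\eta)$ such that*
$$
\int_\Omega\frac{|u^\nu|^2}{r^a}\le C\,\nu^{\frac16-\eta}\Big(1+\frac{F_\nu}{\nu}\Big)^{\frac{11}{12}}. \tag{1.5}
$$
*Hence $u^\nu\to0$ in $L^2_{\rm loc}(\overline\Omega)$ whenever $F_\nu=O(\nu^\beta)$ with $\beta>9/11$. If $F_\nu=O(\nu)$, then*
$$
\frac1{|B_R|}\int_{B_R}|u^\nu|^2\to0\quad\text{for }R=\nu^{-\sigma},\ 0\le\sigma<\tfrac1{12},
\qquad p^\nu-p^\nu_\infty\to\tfrac12\quad\text{in }L^2_{\rm loc}(\overline\Omega). \tag{1.6}
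$$

*(ii) If (1.3) and (1.4) hold and $F_\nu=o(\sqrt\nu)$, then $u^\nu\to0$ in $L^2_{\rm loc}(\overline\Omega)$.*

*(iii) Suppose that (1.3) holds and $F_\nu\to0$. Let $\psi^0$ be the locally uniform limit of a subsequence of $\psi^\nu$, and let $V$ be a component of $\{\psi^0\ne0\}$. Along this subsequence, $u^\nu\to\nabla^\perp\psi^0$ and $\omega^\nu\to\omega_V$ locally uniformly in $V$, where $\omega_V$ is a constant. Moreover $\omega_V\psi^0\le0$ in $V$, and $\omega_V=0$ if $\psi^0$ is unbounded in $V$.*

Thus vanishing drag leads to a flow of Batchelor's type, whose vortex sheets all lie on the streamline of the body. Under (1.3)–(1.4), this flow can be nonzero only if the drag reaches the order $\sqrt\nu$.

**Remark 1.2.** Theorem 1.1 is not a full solution of Problem 11b. We do not prove that $F_\nu=O(\nu)$ for a bluff body, and we do not exclude Kirchhoff's limit. Even the solvability of (1.1)–(1.2) for small $\nu$ is open in general.

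The threshold in (ii) is the dissipation of a Prandtl layer, so we expect it to be optimal. We make no such claim for the exponents in (i).

Most rigorous work on the stationary inviscid limit starts from a chosen Euler flow and builds solutions close to it. For a motionless wall this has been done near an attached boundary layer; see Guo–Iyer [11]. For closed streamlines the choice is guided by the Prandtl–Batchelor principle [2], and solutions driven by moving walls were constructed in a disc and in an annulus by Fei–Gao–Lin–Tao [5, 6]. Our starting point is the work of Pan–Zhao [18], who treated Problem 11b outside a disc whose boundary velocity is close to a rigid rotation. Separated flow past a body at rest is beyond these constructions.

The closest selection theorem is due to Gui–Xie–Xu [13]. They show that a limit in a bounded domain has constant vorticity, provided that it is $C^2$ and that the convergence holds in $L^\infty_{\rm loc}\cap H^1_{\rm loc}$. In Theorem 1.1 neither the regularity of the limit nor strong convergence is assumed.

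For (1.1)–(1.2) at fixed viscosity we refer to Finn–Smith [7], Amick [1], Korobkov–Ren [14, 15] and the recent criterion of Zhang [25].

We give two applications of the method. For the first, place $K$ inside a channel $G=\mathbb R\times(-L,L)$ with frictionless walls. We solve (1.1) in $\Omega=G\setminus K$ with
$$
u|_{\partial K}=0,\qquad u_2=\omega=0\ \text{ on }y=\pm L,\qquad u\to e_1\ \text{ as }|x|\to\infty. \tag{1.7}
$$
Now the flux prevents stagnation, and we obtain a lower bound for the drag.

**Theorem 1.3.** *Let $u^\nu$ solve (1.1), (1.7) and satisfy (1.3)–(1.4). Then*
$$
\liminf_{\nu\to0}\frac{F_\nu}{\sqrt\nu}>0 .
$$

The order $\sqrt\nu$ is that of Blasius' law for a flat plate. The minimum dissipation principle gives only the order $\nu$.

The second application is an a priori estimate that holds at every viscosity.

**Theorem 1.4.** *For each $a>4$ there is $C=C(K,a)$, independent of $\nu$, such that every solution of (1.1)–(1.2) satisfies*
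$$
\int_\Omega\frac{|u|^2}{r^a}\le C\Big(\operatorname*{osc}_{\partial K}p+\nu\int_{\partial K}|\omega|\Big). \tag{1.8}
$$

We use the following notation.

- $G$ is the plane or the channel, and $\Omega=G\setminus K$. Integrals without a domain are taken over $G$.
- $C$ denotes constants that depend neither on $\nu$ nor on the solution, except through the bounds (1.3)–(1.4) when these are assumed.
- $\Phi=p+\frac12|u|^2$ is the Bernoulli function, and $\gamma=\Phi-\psi\omega$ is the function introduced by Amick [1].

In these terms, (1.1) gives
$$
\nabla\Phi=\omega\nabla\psi+\nu\nabla^\perp\omega,\qquad
\nu\Delta\omega=u\cdot\nabla\omega,\qquad
\nu\Delta\Phi-u\cdot\nabla\Phi=\nu\omega^2 . \tag{1.9}
$$

**Strategy of the proof**

*A Prandtl–Batchelor estimate for arbitrary streamlines.* Almost every level curve of $\omega$ starts and ends on the body, where $\psi=0$. Suppose that $\omega$ varies within a component of $\{\psi>W\}$. Then a whole family of its level curves crosses all the streamlines $0<\psi<W$, so the map $(\psi,\omega)$ has degree $\pm1$ over a rectangle. The Jacobian of this map is $u\cdot\nabla\omega=\nu\Delta\omega$, and therefore the rectangle must be small. In the limit one obtains, formally,
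$$
\psi\nabla\omega=0,\qquad \psi\omega\le0. \tag{1.10}
$$

*Unique continuation from the body.* By (1.10), the limit solves $-\Delta\psi=c_V\operatorname{sgn}\psi$, with an unknown constant $c_V\ge0$ in each of possibly infinitely many eddies $V$. It vanishes on $K$, and we want it to vanish everywhere.

For one fixed constant this is a theorem of Soave–Weth [21]; see Rüland [19] for a proof by Carleman estimates. We have no control of the $c_V$. Instead we pair $\psi\nabla\omega$ with the field $r^{1-2k}e_r$. In the variable $s=\ln r$ this produces an identity whose terms have the right sign for all $k>2$, and in which the $c_V$ do not appear. The computation is of the kind behind Weiss' monotonicity formula [22, 17]. We apply it directly to the viscous solutions, so no compactness of the velocity is needed.

Section 2 states the main estimates and derives the three theorems from them. The estimates for the vorticity are proved in Section 3, and the weighted identity in Section 4. The appendix contains a bound for the maximum of the velocity.

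## 2. Preliminaries and proofs of the main theorems

For a solution in the plane or in the channel, and for a vector field $X$, define
$$
\kappa^2=\nu\int|u|^2\omega^2,\qquad
\omega_*=\min\{|\omega|,\ \kappa|\psi|^{-3/2}\},\qquad
\mathcal B(X)=\int\omega\,\nabla\cdot(\psi X).
$$
Here $\omega_*=|\omega|$ where $\psi=0$. The functional $\mathcal B$ is the weak form of $-\psi\nabla\omega$. Since $\int\omega^2\le2D$, we have
$$
\kappa^2\le2\|u\|_\infty^2F. \tag{2.1}
$$

The first proposition is the quantitative form of (1.10).

**Proposition 2.1.** *The following estimates hold in the plane and in the channel, with an absolute constant $C$. For every $W>0$ and every component $V$ of $\{|\psi|>W\}$,*
$$
\operatorname*{osc}_V\omega\le C\kappa W^{-3/2}. \tag{2.2}
$$
*At every point of $\Omega$,*
$$
(\psi\omega)_+\le C|\psi|\,\omega_*,\qquad |\psi|\,\omega_*\le\kappa^{2/3}|\omega|^{1/3}. \tag{2.3}
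$$
*For every $X\in C_c^\infty(G;\mathbb R^2)$,*
$$
|\mathcal B(X)|\le C\int\omega_*\big(|u||X|+|\psi||\nabla\cdot X|\big). \tag{2.4}
$$

The second proposition does not use the Navier–Stokes equations.

**Proposition 2.2.** *(a) Let $(r,\theta)$ be polar coordinates about any point of $G$. Put $s=\ln r$ and $\phi=r^{-k}\psi$. Let $\chi\in C_c^\infty(\mathbb R)$ be such that $X=\chi(s)r^{1-2k}e_r$ is supported in $G$. Then*
$$
2k\iint\chi\phi_s^2\,ds\,d\theta
=\mathcal B(X)+\int\big((k-2)\chi-\chi'\big)r^{-2k}\psi\omega
+\frac12\iint\chi'\big(\phi_s^2+k^2\phi^2-\phi_\theta^2\big)\,ds\,d\theta. \tag{2.5}
$$

*(b) Let $G=\mathbb R^2$ and $2<k<a/2$. Put $X_k=r^{1-2k}e_r$, with the centre at the origin. Then*
$$
\int|u|^2r^{-a}\le C_{a,k}\Big(|\mathcal B(X_k)|+\int r^{-2k}(\psi\omega)_+\Big). \tag{2.6}
$$

We also need two facts about flows in the plane. Write $\Phi_\infty=p_\infty+\frac12$.

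**Lemma 2.3.** *Every solution of (1.1)–(1.2) satisfies*
$$
\min_{\partial K}p\le\gamma\le\max_{\partial K}p,\qquad \Phi\le\max_{\partial K}p\qquad\text{in }\Omega .
$$
*Moreover, every circle that encloses $K$ contains a point where $\Phi=\Phi_\infty$.*

**Lemma 2.4.** *For every $\eta>0$, every solution of (1.1)–(1.2) with $F\le1$ satisfies*
$$
\|u\|_\infty\le C(K,\eta)\,\nu^{-\eta}(1+D)^{1/2}.
$$

Finally we record two consequences of $\Delta\psi=\omega$. Let $w\ge0$ be smooth and compactly supported in $G$. In the plane we may also take $w=r^{-a}$, with $a\ge3$ in (2.7) and $a>4$ in (2.8). Multiplying by $w\max\{-W,\min\{\psi,W\}\}$ and integrating by parts gives
$$
\int_{\{|\psi|\le W\}}|u|^2w\le W\,T(w),\qquad T(w):=\int\big(|\omega|w+|u||\nabla w|\big). \tag{2.7}
$$
Multiplying by $w\psi$ gives
$$
\int|u|^2w=\frac12\int\psi^2\Delta w-\int\psi\omega\,w. \tag{2.8}
$$

### 2.1. Proof of Theorem 1.1

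We drop the superscript $\nu$ when no confusion can arise.

**Proof of (i).** We may assume $\eta<1/6$. Put $N=1+D$. By (2.1) and Lemma 2.4,
$$
\kappa\le C\kappa_0,\qquad \kappa_0:=\nu^{\frac12-\eta}N .
$$
Fix $k\in(2,a/2)$ and let $w=r^{-3}$. In $\Omega$ we have $w\le1$ and $|X_k|+|\nabla\cdot X_k|+r^{-2k}\le Cw$. Estimate (2.4) extends to $X_k$ by a cut-off and dominated convergence. Hence (2.3), (2.4) and (2.6) yield
$$
\int|u|^2r^{-a}\le C\int\omega_*|u|w+C\kappa_0^{2/3}\int|\omega|^{1/3}w
\le C\int\omega_*|u|w+C\kappa_0^{2/3}N^{1/6}. \tag{2.9}
$$

Since $u=0$ for $r\le1$, an integration by parts in $r$ gives $\int|u|r^{-4}\le\frac12\int|\nabla u|r^{-3}$. Therefore $T(w)\le CN^{1/2}$.

We split the remaining integral in (2.9) according to the size of $|\psi|$. By the Cauchy–Schwarz inequality and (2.7), for $W>0$ and $j\ge0$,
$$
\int_{\{|\psi|\le W\}}\omega_*|u|w\le C\big(NW\,T(w)\big)^{1/2},
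$$
$$
\int_{\{2^jW<|\psi|\le2^{j+1}W\}}\omega_*|u|w\le C\kappa_0(2^jW)^{-3/2}\|w\|_{L^1(\Omega)}^{1/2}\big(2^jW\,T(w)\big)^{1/2}.
$$
Summing in $j$ and choosing $W=(\kappa_0^2/N)^{1/3}$, we obtain
$$
\int\omega_*|u|w\le CN^{1/4}\Big((NW)^{1/2}+\frac{\kappa_0}W\Big)\le CN^{1/4}(N\kappa_0)^{1/3}=C\nu^{\frac16-\frac\eta3}N^{\frac{11}{12}} .
$$
The last term in (2.9) equals $C\nu^{\frac13-\frac{2\eta}3}N^{5/6}$, which is smaller. This proves (1.5).

Suppose now that $F_\nu=O(\nu)$, so that $D\le C$. By (1.5), the mean of $|u|^2$ over $B_R$ is at most $CR^{a-2}\nu^{1/6-\eta}$. Taking $a-4$ and $\eta$ small gives the first half of (1.6).

For the second half, note that $u$ is bounded in $H^1_{\rm loc}$, so $u\to0$ in $L^4_{\rm loc}$. For each large $R$ it follows that
$$
\nabla p=\nu\Delta u-\nabla\cdot(u\otimes u)\to0\quad\text{in }H^{-1}(\Omega\cap B_R).
$$
Hence $p-c_\nu\to0$ in $L^2(\Omega\cap B_R)$ for some constants $c_\nu$.

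To identify them, let $A\Subset\Omega\cap B_R$ be an annulus about the origin that surrounds $K$. Testing the vorticity equation with $\omega$ times the square of a cut-off gives
$$
\nu\|\nabla\omega\|^2_{L^2(A)}\le C(\nu+\|u\|_\infty)D\le C\nu^{-\eta}.
$$
By Lemma 2.3, $\Phi-\Phi_\infty$ has a zero on each circle of $A$. With (1.9) this gives
$$
\int_A|\Phi-\Phi_\infty|\le C\int_A|\nabla\Phi|\le C\|\omega\|_{L^2}\|u\|_{L^2(A)}+C\nu\|\nabla\omega\|_{L^2(A)}\to0 .
$$
Thus $c_\nu-p_\infty\to\frac12$, and (1.6) is proved.

**Proof of (ii).** We argue for the plane and the channel at once, and we show in addition that $\psi^\nu\to0$ locally uniformly in $\overline G$. Put
$$
\varepsilon^2=F_\nu/\sqrt\nu=\sqrt\nu\,D\to0 .
$$
By (1.3) and (2.1), $\kappa\le C\varepsilon\nu^{1/4}$.

*Step 1: the error terms vanish.* Let $0\le w\in C_c^\infty(G)$. By (1.3) and (1.4), $T(w)\le C$. By (2.3) and (1.4), $\int|\psi|\omega_*w\to0$.

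Take $W=\sqrt\nu$ and $\delta>0$. We split $\int\omega_*|u|w$ into three parts.

- The set $\{|u|\le\delta\}$ contributes at most $C\delta$, by (1.4).
- The set $\{|\psi|\le W\}$ contributes at most $C(DW)^{1/2}=C\varepsilon$, by (2.7).
- On the rest we use $|u|\le|u|^2/\delta$. By (2.7), its contribution is at most
$$
\frac1\delta\sum_{j\ge0}\kappa(2^jW)^{-3/2}\,2^{j+1}W\,T(w)\le\frac{C\kappa}{\delta\sqrt W}\le\frac{C\varepsilon}\delta .
$$

Letting $\nu\to0$ and then $\delta\to0$, we find $\int\omega_*|u|w\to0$. Proposition 2.1 now gives
$$
\mathcal B(X)\to0\quad\text{for every }X\in C_c^\infty(G;\mathbb R^2),\qquad (\psi\omega)_+\to0\quad\text{in }L^1_{\rm loc}(G). \tag{2.10}
$$

*Step 2: the stagnant region spreads.* By (1.3), every subsequence has a further subsequence along which $\psi^\nu\to\psi^0$ locally uniformly in $\overline G$. Let $Z\subset G$ be the interior of $\{\psi^0=0\}$. It contains the interior of $K$. By (1.4) and (2.8),
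$$
\psi\omega\to0\quad\text{in }L^1_{\rm loc}(Z),\qquad u\to0\quad\text{in }L^2_{\rm loc}(Z). \tag{2.11}
$$

Let $B_\rho(z_0)\subset Z$, and let $R>\rho$ be such that $\overline{B_R(z_0)}\subset G$. We claim that $B_R(z_0)\subset Z$.

Use polar coordinates about $z_0$. Fix a cut-off $0\le\chi\le1$ as in Proposition 2.2(a), equal to $1$ for $\rho/2\le r\le R$. Apply (2.5) with a fixed $k\ge3$ and let $\nu\to0$. The terms on its right side behave as follows.

- By (2.10), $\mathcal B(X)\to0$, and the term containing $(k-2)\chi$ has a nonpositive upper limit.
- By (2.11), the parts of the $\chi'$ terms in $r\le\rho/2$ tend to zero.
- By (1.3) and (1.4), their parts in $r\ge R$ are at most $Ck^2R^{-2k}$, where $C$ does not depend on $k$.

Therefore
$$
\limsup_{\nu\to0}\iint\chi\phi_s^2\,ds\,d\theta\le CkR^{-2k}.
$$
Since $\phi\to0$ uniformly on $r=\rho/2$, integration in $s$ gives
$$
\int_0^{2\pi}\psi^0(r,\theta)^2\,d\theta\le Ck\Big(\frac rR\Big)^{2k},\qquad \frac\rho2<r<R .
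$$
Letting $k\to\infty$ proves the claim.

The claim shows that $Z$ is closed in $G$. It is also open and nonempty, so $Z=G$. As the subsequence was arbitrary, $\psi^\nu\to0$. Then $u^\nu\to0$ in $L^2_{\rm loc}(G)$ by (2.11).

**Proof of (iii).** By (2.1), $\kappa\to0$. Let $V'\Subset V$ be open and connected, and put $W=\frac12\inf_{V'}|\psi^0|$. For small $\nu$, the set $V'$ lies in a single component of $\{|\psi^\nu|>W\}$. So $\operatorname{osc}_{V'}\omega^\nu\to0$ by (2.2).

Since $\omega^\nu\to\Delta\psi^0$ in distributions, $\omega^\nu$ converges uniformly in $V'$ to a constant $\omega_V$. Interior estimates for the Laplacian give the convergence of $u^\nu$. By (2.3), $\psi\omega\le C\kappa|\psi|^{-1/2}$, and hence $\omega_V\psi^0\le0$.

If the Lipschitz function $\psi^0$ is unbounded in $V$, then $V$ contains discs of arbitrarily large radius $\rho$. Integrating $\Delta\psi^0=\omega_V$ over such a disc gives $|\omega_V|\le C/\rho$. Thus $\omega_V=0$. ∎

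### 2.2. Proof of Theorem 1.3

Suppose that $F_\nu=o(\sqrt\nu)$ along a subsequence. By the proof of Theorem 1.1(ii), $\psi^\nu\to0$ locally uniformly in $\overline G$. But the flux through the channel is $\psi^\nu(0,-L)-\psi^\nu(0,L)=2L$, a contradiction. ∎

### 2.3. Proof of Theorem 1.4

Normalize the pressure so that $\min_{\partial K}p=0$, and put $P=\max_{\partial K}p$. By Lemma 2.3,
$$
0\le\gamma\le P,\qquad \psi\omega=\Phi-\gamma\le P .
$$
By (1.9), $-\psi\nabla\omega=\nabla\gamma-\nu\nabla^\perp\omega$. Fix $k\in(2,a/2)$. Since $\psi=0$ on $\partial K$,
$$
\mathcal B(X_k)=\lim_{R\to\infty}\int_{\Omega\cap B_R}(\nabla\gamma-\nu\nabla^\perp\omega)\cdot X_k .
$$
We integrate by parts once more. The field $X_k$ is curl-free, its divergence is integrable in $\Omega$, and the terms on $\partial B_R$ tend to zero. Hence
$$
|\mathcal B(X_k)|\le CP+C\nu\int_{\partial K}|\omega| .
$$
Inserting these bounds in (2.6) gives (1.8). ∎

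## 3. Prandtl–Batchelor estimates for the vorticity

In this section $\nu$ is fixed. Since $u\to e_1$, interior estimates show that $\omega\to0$ uniformly at infinity. In the channel one first reflects the solution across the walls.

### 3.1. Level curves and a weighted enstrophy estimate

Call $c$ *admissible* if $c\ne0$ and $c$ is a regular value of both $\omega|_{\overline\Omega}$ and $\omega|_{\partial K}$. By Sard's theorem almost every $c$ is admissible. The monotonicity in the next lemma is due to Amick [1].

**Lemma 3.1.** *Let $c$ be admissible. Every component of $\{\omega=c\}\subset\overline\Omega$ is a simple arc with both ends on $\partial K$. Along it, $\gamma=\Phi-c\psi$ is strictly monotone.*

**Proof.** The level set is compact and does not meet the walls of the channel. So it is a finite union of closed curves and of arcs with ends on $\partial K$. By (1.9), the derivative of $\Phi-c\psi$ along the unit tangent $\nabla^\perp\omega/|\nabla\omega|$ is $\nu|\nabla\omega|>0$. Since $\Phi$ and $\psi$ are single-valued, no component is closed. ∎

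Weights that are constant along streamlines were used in the vorticity equation by Korobkov–Ren [15]; see also [25, Lemma 2.3]. We need the following version.

**Lemma 3.2.** *If $h\in C_c^\infty(\mathbb R\setminus\{0\})$, then*
$$
\int h(\psi)^2|\nabla\omega|^2\le4\int h'(\psi)^2|u|^2\omega^2 . \tag{3.1}
$$

**Proof.** Let $0\le\zeta\le1$ be a cut-off that equals $1$ on $B_R$ and satisfies $|\nabla\zeta|\le C/R$. Multiply the vorticity equation by $\omega h(\psi)^2\zeta^2$ and integrate. There are no boundary terms, because $h(\psi)=0$ near $K$ and $\omega=0$ on the walls. Since $u\cdot\nabla\psi=0$, we get
$$
\int h^2\zeta^2|\nabla\omega|^2=-2\int\omega h\zeta\,\nabla\omega\cdot(\zeta h'\nabla\psi+h\nabla\zeta)+\frac1{2\nu}\int\omega^2h^2\,u\cdot\nabla\zeta^2 .
$$
Put $I_R=\|h\zeta\nabla\omega\|_{L^2}$. As $u$ is bounded and $\omega\in L^2$,
$$
I_R^2\le2I_R\big(\|h'u\,\omega\|_{L^2}+o(1)\big)+o(1)\qquad\text{as }R\to\infty .
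$$
This implies (3.1). ∎

### 3.2. Proof of Proposition 2.1

**Proof of (2.2).** We treat the case $\psi>W$ in $V$. The other sign is handled in the same way. Let $0<4\delta<\operatorname{osc}_V\omega$. The interval $\omega(V)$ then contains admissible values $c_1<c_2$ such that
$$
c_2-c_1\ge\delta,\qquad [c_1,c_2]\cap(-\delta,\delta)=\emptyset .
$$

For $i=1,2$, let $\alpha_i$ be a component of $\{\omega=c_i\}$ that meets $V$. Join $\alpha_1$ to $\alpha_2$ by a simple polygonal line in $V$. After shortening it, we may assume that it meets $\alpha_1$ only at its first point and $\alpha_2$ only at its last point. From these two points follow $\alpha_1$ and $\alpha_2$ to $\partial K$, which is possible by Lemma 3.1.

We obtain a simple arc in $\Omega$ with two distinct ends on $\partial K$. Together with one of the two arcs of $\partial K$ between these ends, it bounds a bounded Jordan domain $\mathcal O\subset\Omega$.

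The map $(\psi,\omega)$ sends the four consecutive sides of $\partial\mathcal O$ into
$$
\{0\}\times\mathbb R,\qquad \mathbb R\times\{c_1\},\qquad (W,\infty)\times\mathbb R,\qquad \mathbb R\times\{c_2\}.
$$
Hence its degree is $\pm1$ over the rectangle $(0,W)\times(c_1,c_2)$. Its Jacobian is
$$
\psi_x\omega_y-\psi_y\omega_x=u\cdot\nabla\omega=\nu\Delta\omega .
$$

Choose $h\in C_c^\infty(0,W)$ and $g\in C_c^\infty(c_1,c_2)$, both with values in $[0,1]$, such that
$$
\int_{\mathbb R}h^2\ge\frac W2,\qquad |h'|\le\frac CW,\qquad \int_{\mathbb R}g\ge\frac\delta2,\qquad |g'|\le\frac C\delta .
$$
The function $h(\psi)^2g(\omega)$ vanishes near $\partial\mathcal O$. The degree formula and an integration by parts give
$$
\frac{W\delta}4\le\nu\Big|\int_{\mathcal O}h(\psi)^2g(\omega)\Delta\omega\Big|
\le\nu\int\Big(h^2|g'||\nabla\omega|^2+2h|h'||u|\,g\,|\nabla\omega|\Big).
$$
By the choice of $c_1$ and $c_2$, we have $g(\omega)\le|\omega|/\delta$. The Cauchy–Schwarz inequality and (3.1) therefore yield
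$$
\frac{W\delta}4\le\frac{C\nu}\delta\int h'(\psi)^2|u|^2\omega^2\le\frac{C\kappa^2}{\delta W^2}.
$$
Thus $\delta\le C\kappa W^{-3/2}$, which proves (2.2).

**Proof of (2.3).** Suppose that $\psi(z)>0$. Let $V$ be the component of $\{\psi>\psi(z)/2\}$ that contains $z$. We have $\inf_V\omega\le0$. This is clear if $V$ is unbounded or if $\overline V$ meets a wall of the channel. Otherwise $\psi$ attains its maximum over $V$ at an interior point, where $\Delta\psi\le0$.

By (2.2) it follows that $\omega(z)\le C\kappa\psi(z)^{-3/2}$. The case $\psi(z)<0$ is symmetric, and the first inequality in (2.3) follows. The second holds because
$$
\omega_*\le|\omega|^{1/3}\big(\kappa|\psi|^{-3/2}\big)^{2/3}.
$$

**Proof of (2.4).** Choose $0\le\vartheta\in C_c^\infty(1,4)$ with $\sum_{j\in\mathbb Z}\vartheta(2^{-j}t)=1$ for $t>0$. Put $h_j(t)=t\,\vartheta(2^{-j}|t|)$. Then
$$
\sum_jh_j(t)=t,\qquad\sum_j|h_j(t)|=|t|,\qquad\sum_j|h_j'(t)|\le C .
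$$
Since $\nabla\psi=0$ almost everywhere on $\{\psi=0\}$, dominated convergence gives
$$
\mathcal B(X)=\sum_j\sum_V\int_V\omega\,\nabla\cdot\big(h_j(\psi)X\big),
$$
where $V$ runs over the components of $\{|\psi|>2^j\}$.

The restriction of $h_j(\psi)X$ to $V$ has compact support in $V$. So we may replace $\omega$ by $\omega-c_V$ in each integral, for any constant $c_V$. We take for $c_V$ the point of the interval $\overline{\omega(V)}$ that is nearest to $0$.

Then $|\omega-c_V|\le|\omega|$ in $V$, and $|\omega-c_V|\le C\kappa2^{-3j/2}$ by (2.2). On the support of $h_j(\psi)$ we have $|\psi|\le2^{j+2}$, so $|\omega-c_V|\le C\omega_*$ there. Hence
$$
|\mathcal B(X)|\le C\sum_j\int\omega_*\big(|h_j'(\psi)||u||X|+|h_j(\psi)||\nabla\cdot X|\big),
$$
which gives (2.4). ∎

### 3.3. Proof of Lemma 2.3

The vorticity is real analytic in $\Omega$. It is not constant, since otherwise it would vanish, and $\psi$ would be a harmonic function in $\mathbb R^2$ that vanishes on $K$. So the points at which $\omega$ takes an admissible value are dense in $\Omega$.

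At such a point, Lemma 3.1 shows that $\gamma$ lies between two values that it takes on $\partial K$. There $\gamma=p$. This proves the bounds for $\gamma$.

Let $S$ be a circle that encloses $K$. Then $\omega$ has a zero on $S$. If it had none, an admissible value of modulus less than $\min_S|\omega|$ would be attained outside $S$, and its level arc could not reach $\partial K$. In particular, $\omega$ has zeros arbitrarily far away.

At these zeros $\Phi=\gamma$, so $\Phi_\infty\le\max_{\partial K}p$. The maximum principle for the last equation in (1.9) now gives $\Phi\le\max_{\partial K}p$.

Finally, let $z$ be a zero of $\omega$ outside $S$. Take $z_n\to z$ such that $c_n=\omega(z_n)$ is admissible. The level arc through $z_n$ meets $S$ on both sides of $z_n$. By Lemma 3.1, $(\Phi-c_n\psi)(z_n)$ lies between two values of $\Phi-c_n\psi$ on $S$. Since $c_n\to0$, the value $\Phi(z)$ belongs to the closed interval $\Phi(S)$. Letting $z\to\infty$ along zeros of $\omega$, we obtain $\Phi_\infty\in\Phi(S)$. ∎

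## 4. The weighted identity for the stream function

**Proof of Proposition 2.2.** (a) Because of the no-slip condition, the extension of $\psi$ by zero belongs to $H^2_{\rm loc}(G)$. This justifies the integrations by parts below. From $\psi=r^k\phi$ we compute
$$
\nabla\cdot(\psi X)=r^{-k}\chi\phi_s-\big((k-2)\chi-\chi'\big)r^{-2k}\psi,
$$
$$
\omega=r^{k-2}\big(\phi_{ss}+2k\phi_s+k^2\phi+\phi_{\theta\theta}\big).
$$
The area element is $r^2\,ds\,d\theta$. Therefore
$$
\begin{aligned}
\mathcal B(X)+\int\big((k-2)\chi-\chi'\big)r^{-2k}\psi\omega
&=\iint\chi\phi_s\big(\phi_{ss}+2k\phi_s+k^2\phi+\phi_{\theta\theta}\big)\,ds\,d\theta\\
&=2k\iint\chi\phi_s^2\,ds\,d\theta-\frac12\iint\chi'\big(\phi_s^2+k^2\phi^2-\phi_\theta^2\big)\,ds\,d\theta .
\end{aligned}
$$
This is (2.5).

(b) Here $\psi=0$ for $r\le1$, $|\psi|\le\|u\|_\infty r$, and $\omega$ is bounded. Since $k>2$, we may let $\chi\to1$ in (2.5). Using $-t=|t|-2t_+$, we obtain
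$$
2k\iint\phi_s^2\,ds\,d\theta+(k-2)\int r^{-2k}|\psi\omega|
=\mathcal B(X_k)+2(k-2)\int r^{-2k}(\psi\omega)_+=:\mathcal E .
$$
As $\phi=0$ at $s=0$, the Cauchy–Schwarz inequality gives $\int_0^{2\pi}\phi(s,\theta)^2\,d\theta\le s\,\mathcal E$ for $s>0$. Since $a>2k$, it follows that
$$
\int\psi^2r^{-a-2}=\iint\phi^2e^{(2k-a)s}\,ds\,d\theta\le C\mathcal E .
$$
Now (2.8) with $w=r^{-a}$ yields
$$
\int|u|^2r^{-a}=\frac{a^2}2\int\psi^2r^{-a-2}-\int r^{-a}\psi\omega\le C\mathcal E,
$$
which is (2.6). ∎

## 5. Appendix

We prove Lemma 2.4. The argument is standard, and sharper interior estimates can be found in [15]. We use Wente's inequality [23, 16]: if $v\in H^1(B;\mathbb R^2)$ on a disc $B$, then the solution of $\Delta q=\det\nabla v$, $q|_{\partial B}=0$, is continuous and satisfies
$$
\|q\|_\infty\le C\int_B|\nabla v|^2 .
$$

**Proof of Lemma 2.4.** Put $N=1+D\le2/\nu$. Fix $R$ with $K\subset B_R$, and write $\Omega_t=\Omega\cap B_t$. By the Poincaré and Sobolev inequalities and (1.1),
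$$
\|u\|_{H^1(\Omega_{4R})}^2+\|u\cdot\nabla u\|_{L^{3/2}(\Omega_{4R})}+\inf_c\|p-c\|_{L^2(\Omega_{4R})}\le CN .
$$
The interior and boundary estimates for the Stokes system [9, Sections IV.4 and IV.5] then give
$$
\nu\|u\|_{W^{2,3/2}(\Omega_{3R})}+\|\nabla p\|_{L^{3/2}(\Omega_{3R})}\le CN . \tag{5.1}
$$
In particular, $\|u\|_{W^{1,6}(\Omega_{3R})}\le C\nu^{-2}$. We interpolate this with the $H^1$ bound and use $W^{1,m}\subset L^\infty$ for $m$ slightly larger than $2$. This gives
$$
\|u\|_{L^\infty(\Omega_{3R})}\le C\nu^{-\eta}N^{1/2}. \tag{5.2}
$$

By (5.1) there is $\rho\in(2R,3R)$ with $\operatorname{osc}_{\partial B_\rho}p\le CN$. Normalize $p$ so that $|p|\le CN$ on $\partial B_\rho$.

Outside $B_\rho$ we have $\Delta p=2\det\nabla u$. This equation and the Dirichlet integral are invariant under the conformal map $z\mapsto1/z$. By Wente's inequality, $p$ differs from a harmonic function with the same values on $\partial B_\rho$ by at most $CD$. That harmonic function is bounded, because $p$ is bounded. Hence $|p|\le CN$ outside $B_\rho$.

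By (5.2), $\Phi\le C\nu^{-2\eta}N$ on $\partial B_\rho$, and the same bound holds at infinity. The maximum principle extends it to the whole exterior of $B_\rho$. There
$$
|u|^2=2(\Phi-p)\le C\nu^{-2\eta}N .
$$
Together with (5.2), this proves the lemma. ∎
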